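\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,booktabs}
\usepackage{algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{algo}{\smallskip\small\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\kill}{\end{tabbing}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\FF}{\mathbb{F}}

\title{Derandomizing Matroid Contraction by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cong, Xu, and Zhao proved that if all contraction minors of rank at least \(r_0\) of an \(n\)-element matroid have cogirth-density ratio at most \(c\), then a deterministic algorithm finds a minimum-weight cocircuit in \(m^{O(r_0)}\,n^{O(c)}\) time without being told \(r_0\) or \(c\). Here \(m\) bounds the number of parallel classes in contraction minors of small rank. We give a short proof from the elementary properties of matroids. Each element shares its weight among the bases of a list, a local search exchanges small shares for larger ones, and the subsets of the resulting bases are scanned in order of total share. The proof uses no base packing theorem, linear program, truncation, or recursion.
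\end{abstract}

\section{Introduction}

Karger's algorithm finds a minimum cut of a graph by contracting random edges \cite{Karger93}. It succeeds because a minimum cut carries only a small fraction of the total weight in every contraction of the graph. The argument extends to matroids \cite{Karger98}, with cocircuits in place of cuts. Write \(\lambda(N)\) for the least weight of a cocircuit of \(N\). What the argument needs is a bound \(c\) on the \emph{cogirth-density ratio} \(\lambda(N)\,r(N)/w(E(N))\) of each contraction minor \(N\) of rank at least some threshold \(r_0\). Geelen and Kapadia use random contraction in this way for perturbed graphic matroids \cite{GK18}.

The deterministic counterpart for graphs is tree packing. By averaging, some tree of a good packing has few edges in an optimal cut, and one can try all choices of those edges \cite{Karger00,Thorup08,CQX20}.

Cong, Xu, and Zhao obtain a deterministic algorithm for matroids from the bound on the ratio alone \cite{CXZ}. They truncate the matroid by \(r_0-1\) and compute a basic optimal fractional base packing of the truncation. This step rests on the base packing theorem \cite{Edmonds65} and on a polynomial-time algorithm for the packing linear program \cite{Cunningham84}. The truncation depends on \(r_0\), so when \(r_0\) is unknown they interleave one recursive procedure per truncation under doubling time budgets. Their later algorithm for rank reduction also solves a packing linear program, and its exponent depends on the integrality gap of the whole matroid, with no exemption for minors of small rank \cite{CXZb}. Chandrasekaran, Chekuri, and Zhu extend the randomized method to polymatroids \cite{CCZ}.

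\textbf{Our results.} We reprove the main theorem of \cite{CXZ}, in both of its forms and under the same hypotheses. Put \(d:=r_0-1+\lfloor c\rfloor\).

\begin{itemize}
\item If contraction minors of rank at most \(d\) can be solved in time \(\beta\), then a minimum-weight cocircuit can be found in \(n^{O(c)}(\beta+n^{O(1)})\) time (Theorem~\ref{thm:main}, which is \cite[Theorem 2]{CXZ}).
\item If those minors have at most \(m\) parallel classes, then \(m^{O(r_0)}\,n^{O(c)}\) time suffices, with neither \(r_0\) nor \(c\) given (Theorem~\ref{thm:free}, which replaces \cite[Corollary 3, Lemma 4, and Proposition 5]{CXZ}).
\end{itemize}

Both are proved in full in Section~\ref{sec:sharing}. Section~\ref{sec:pgm} adds a short derivation of the application to perturbed graphic matroids. The contribution is the simpler proof, summarized in Table~\ref{tbl:compare}. Its price is a larger fixed polynomial factor in the running time, which we have not tried to optimize.

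\begin{table}[!htbp]
\centering
\caption{The two proofs, for a matroid of rank \(r\) on \(n\) elements.}\label{tbl:compare}
\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
 & Cong--Xu--Zhao & this paper \\
\midrule
Bases & at most \(n\) bases of a truncation, forming an optimal packing & \(4n^4\) bases of the matroid itself, found by single exchanges \\
Imported results & base packing theorem, exact packing algorithm & none \\
Unknown \(r_0,c\) & \(r\) interleaved procedures, with recursion & one sorted scan \\
\bottomrule
\end{tabularx}
\end{table}

The method is to keep a list of bases and divide the weight of each element equally among the bases containing it and \(2n^2\) dummy holders. Because of the dummies, one exchange barely changes any share. At a local optimum, a small gap among the \(n\) shares therefore forces all bases to have the same number of elements below the gap. That number is the rank of a contraction minor, and the hypothesis applies to this minor directly.

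Several ingredients are borrowed. Averaging over bases and contracting most of one base come from tree packing and from \cite{CXZ}. The local search is an improvement process in a matroid congestion game, and its termination proof is the argument of Ackermann, R\"oglin, and V\"ocking \cite{ARV08}, based on Rosenthal's potential \cite{Rosenthal73}. Cutting at an empty level is familiar from matroid push-relabel algorithms \cite{FM12,Quanrud24}. Shares play the role of the reciprocals of Thorup's ideal loads \cite{Thorup08}, studied for matroids in \cite{dVG25}. The rule that stops the scan resembles the certificate in \cite{CXZ} and the Brouwer--Zimmermann algorithm for linear codes (see \cite{Grassl06}). No result of these papers is assumed.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(M\) is a loopless matroid of rank \(r\ge1\) on a set \(E\) of \(n\) elements, accessed through an independence oracle, with weights \(w:E\to\mathbb R_{\ge0}\). Oracle calls and arithmetic operations have unit cost. For rational weights, all numbers we compute have polynomial length. We write \(r(X)\) and \(\cl(X)\) for rank and closure, and extend functions on \(E\) to subsets by summation. A \textbf{hyperplane} is the closure of an independent set of size \(r-1\), and a \textbf{cocircuit} is the complement of a hyperplane. Every cocircuit meets every base. The \textbf{cogirth} \(\lambda(N)\) of a matroid \(N\) of positive rank is the least weight of a cocircuit, and \(\lambda:=\lambda(M)\). To \textbf{solve} \(N\) is to find a cocircuit of weight \(\lambda(N)\).

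A \textbf{contraction minor} \(M/Y\) has ground set \(E\setminus Y\) and rank \(r-r(Y)\). Its cocircuits are exactly those of \(M\) that avoid \(Y\) \cite{Oxley}, so its cogirth is at least \(\lambda\). Its loops are discarded, and \(\varepsilon(N)\) is the number of parallel classes of \(N\). For an integer \(r_0\ge1\) and a real \(c\ge1\), we call \(M\) \textbf{\((r_0,c)\)-dense} if \(\lambda(N)\,r(N)\le c\,w(E(N))\) for all contraction minors \(N\) with \(r(N)\ge r_0\). Taking \(N=M/(E\setminus S)\) gives the only consequence that the algorithms need:
\begin{equation}\label{eq:dense}
w(S)\ \ge\ j\lambda/c\qquad\text{whenever }S\subseteq E\text{ and }j:=r-r(E\setminus S)\ge r_0 .
\end{equation}

If the elements of positive weight do not span \(M\), we extend them greedily to a hyperplane and return its complement, which has weight \(0\). Both algorithms begin with this test, so Section~\ref{sec:sharing} assumes \(\lambda>0\).

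\section{Sharing weights among bases}\label{sec:sharing}

\subsection{Local search}

Put \(K:=2n^2\), \(T:=K^2\), and \(q:=1+1/K\). Given a list \(B_1,\dots,B_T\) of bases, with repetitions allowed, let \(x_e\) be the number of indices \(i\) with \(e\in B_i\). The \textbf{share} of an element \(e\) is
\[
s(e)\ :=\ \frac{T\,w_e}{K+x_e}.
\]

\begin{algorithm}[H]\caption{Local search.}\label{alg:local}
\begin{algo}
\textsc{LocalSearch}\((M,w)\):\\
\> let \(B_1,\dots,B_T\) be copies of any base\\
\> while some \(B_i-f+e\) is a base, where \(f\in B_i\), \(e\notin B_i\), and \(s(e)>q\,s(f)\)\\
\>\> replace \(B_i\) by \(B_i-f+e\) and update the shares
\end{algo}
\end{algorithm}

\begin{lemma}\label{lem:stop}
Algorithm~\ref{alg:local} stops in \(n^{O(1)}\) time.
\end{lemma}

\begin{proof}
Form a table of \(nT\) cells \((e,k)\), for \(e\in E\) and \(1\le k\le T\), and give cell \((e,k)\) the fixed value \(Tw_e/(K+k)\). Put a token on each cell with \(k\le x_e\), for \(rT\) tokens in all. An exchange moves one token, from the cell \((f,x_f)\) of value \(s(f)\) to the cell \((e,x_e+1)\) of value at least \(s(e)/q>s(f)\). No token can revisit a cell, so there are at most \(rT\cdot nT\) exchanges. Each is found by trying at most \(Tn^2\) triples \((i,e,f)\).
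\end{proof}

From now on the bases and shares are the final ones. Fix a minimum-weight cocircuit \(C^\star\). Since \(\sum_i s(B_i\cap C^\star)=\sum_{e\in C^\star}x_e\,s(e)\le T\lambda\), there is an index \(i^\star\) with
\begin{equation}\label{eq:average}
s(B_{i^\star}\cap C^\star)\ \le\ \lambda .
\end{equation}
The next lemma, the core of the proof, describes the subsets of a base whose share is this small.

\begin{lemma}\label{lem:gap}
If \(M\) is \((r_0,c)\)-dense, then for some \(y>0\) the set \(S:=\{e:s(e)<y\}\) satisfies the following.
\begin{enumerate}
\item \(|B_i\cap S|\le r_0-1\) for every \(i\).
\item \(|Z\setminus S|\le\lceil c\rceil\) for every \(Z\subseteq E\) with \(s(Z)\le\lambda\).
\end{enumerate}
\end{lemma}

\begin{proof}
The \(n+1\) values \(y=q^{-k}\lambda/c\), for \(k=n,\dots,2n\), give disjoint intervals \([y/q,\,y)\). There are only \(n\) shares, so we can choose \(y\) whose interval contains none. Then \(s(e)>q\,s(f)\) for all \(e\notin S\) and \(f\in S\).

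Each \(B_i\setminus S\) spans \(E\setminus S\). Otherwise, add to it an element \(e\notin S\) outside its closure and extend to a base using elements of \(B_i\). The result is \(B_i-f+e\) with \(f\in S\), so the local search would not have stopped. Hence every \(B_i\) has exactly \(j:=r-r(E\setminus S)\) elements in \(S\), and \(\sum_{e\in S}x_e=jT\). If \(j\ge r_0\), then \(j\ge1\) and \(S\ne\varnothing\), so
\[
w(S)\ =\ \sum_{e\in S}s(e)\,\frac{K+x_e}{T}\ <\ y\Bigl(\frac nK+j\Bigr)\ \le\ j\,y\,q^{n}\ \le\ j\lambda/c .
\]
This contradicts \eqref{eq:dense} and proves the first claim.

For the second, let \(z:=|Z\setminus S|\) and assume \(z\ge1\). We have \(zy\le s(Z)\le\lambda\), so \(zq^{-2n}\le c\). Bernoulli's inequality gives \(q^{-2n}>1-2n/K=1-1/n\). Since \(z\le n\), we get \(z-1\le z(1-1/n)<c\), that is, \(z\le\lceil c\rceil\).
\end{proof}

A \textbf{branch} is a pair \((i,Z)\) with \(\varnothing\ne Z\subseteq B_i\), and it is \textbf{good} if \(B_i\cap C^\star\subseteq Z\). To \textbf{evaluate} a branch, put \(I:=B_i\setminus Z\). If \(|Z|=1\), record \(E\setminus\cl(I)\). Otherwise, for each \(g\notin\cl(I)\), solve the minor \(M/(I+g)\), which has rank \(|Z|-1\), and record the answer. Everything recorded is a cocircuit of \(M\).

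Evaluating a good branch records a cocircuit of weight \(\lambda\). Indeed, the hyperplane \(E\setminus C^\star\) contains \(I\). If \(|Z|=1\), it equals \(\cl(I)\). If \(|Z|\ge2\), it has larger rank than \(I\), so it contains some \(g\notin\cl(I)\), and \(C^\star\) is a cocircuit of \(M/(I+g)\).

\begin{theorem}\label{thm:main}
Let \(M\) be \((r_0,c)\)-dense, and assume that its contraction minors of positive rank at most \(d:=r_0-1+\lfloor c\rfloor\) can each be solved in time \(\beta\). Then \(M\) can be solved deterministically in \(n^{\lfloor c\rfloor+O(1)}\,(\beta+n^{O(1)})\) time.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:local}, and let \(L_i\) consist of the \(\min\{r_0-1,r\}\) elements of \(B_i\) of smallest share. Evaluate \((i,L_i\cup X)\) for every \(i\) and every nonempty \(X\subseteq B_i\) with \(|X|\le\lceil c\rceil\), and return the lightest recorded cocircuit.

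The first part of Lemma~\ref{lem:gap} gives \(B_i\cap S\subseteq L_i\). By \eqref{eq:average} and the second part, \(B_{i^\star}\cap C^\star\) has at most \(\lceil c\rceil\) elements outside \(L_{i^\star}\). So one of the evaluated branches is good. There are at most \(Tn^{\lceil c\rceil}\) branches to evaluate, and each solves at most \(n\) minors of positive rank at most \(r_0-2+\lceil c\rceil\le d\).
\end{proof}

\subsection{Parameter-free variant}

The local search never uses \(r_0\) or \(c\). To remove them from the branching as well, we let the shares decide the order of the branches.

\begin{algorithm}[H]\caption{Sorted scan.}\label{alg:scan}
\begin{algo}
\textsc{SortedScan}\((M,w)\):\\
\> run \textsc{LocalSearch}\((M,w)\)\\
\> for each branch \((i,Z)\), in nondecreasing order of \(s(Z)\)\\
\>\> if some recorded cocircuit has weight less than \(s(Z)\), leave the loop\\
\>\> evaluate \((i,Z)\), solving the minors exhaustively\\
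\> return the lightest recorded cocircuit
\end{algo}
\end{algorithm}

To solve a minor \(N\) of rank \(\rho\) \textbf{exhaustively}, pick one representative of each parallel class and try the closure of every independent set of \(\rho-1\) representatives. This lists all hyperplanes in \(\binom{\varepsilon(N)}{\rho-1}\,n^{O(1)}\) time.

The branches are produced on demand by a heap keyed by \(s(Z)\). Fix an order on \(E\) and start with the branches that have \(|Z|=1\). On extracting \((i,Z)\), insert \((i,Z+e)\) for each \(e\in B_i\) that comes after all of \(Z\). Every other branch has a unique parent, whose key is no larger, so the branches appear in sorted order at a cost of \(n^{O(1)}\) each.

\begin{theorem}\label{thm:free}
Algorithm~\ref{alg:scan} solves \(M\). If \(M\) is \((r_0,c)\)-dense and its contraction minors of rank at most \(d:=r_0-1+\lfloor c\rfloor\) have at most \(m\le n\) parallel classes, then it runs in time \(m^{d-1}\,n^{\lfloor c\rfloor+O(1)}\), which is \(m^{O(r_0)}\,n^{O(c)}\).
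\end{theorem}

\begin{proof}
Recorded cocircuits weigh at least \(\lambda\), so every branch with \(s(Z)\le\lambda\) is evaluated. By \eqref{eq:average}, these include the good branch \((i^\star,B_{i^\star}\cap C^\star)\), which records a cocircuit of weight \(\lambda\). Hence the output is optimal, and no branch with \(s(Z)>\lambda\) is evaluated.

For the running time put \(D:=\min\{d,r\}\). A contraction minor of rank \(D\) has at least \(D\) parallel classes, so \(D\le m\). By Lemma~\ref{lem:gap}, each evaluated \(Z\) consists of a subset of \(B_i\cap S\) and at most \(\lceil c\rceil\) further elements, where \(|B_i\cap S|\le\min\{r_0-1,r\}\le D\). So at most \(T\,2^D(n^{\lceil c\rceil}+1)\) branches are evaluated. Each solves at most \(n\) minors of rank \(|Z|-1\le D\), and each minor has at most \(m^{D-1}/(D-1)!\) sets of representatives to try. The bound follows from \(2^D\le4\,(D-1)!\).
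\end{proof}

\section{Perturbed graphic matroids}\label{sec:pgm}

A rank-\(p\) \textbf{perturbed graphic matroid} is the matroid of a matrix \(A(G)+P\) over \(\FF_2\), where \(A(G)\) is the incidence matrix of a multigraph \(G\) and \(\operatorname{rank}(P)\le p\). We may assume \(p\ge1\). For completeness we derive the main application in \cite{CXZ}. The degree argument is due to Geelen and Kapadia \cite[Lemma 3.6]{GK18}. The second density bound, the count of parallel classes, and the two-stage algorithm follow \cite[Section 4]{CXZ}. The one change is that we work in a contraction of \(G\), so no block representation of the minors is needed.

\begin{lemma}\label{lem:pgm}
A weighted rank-\(p\) perturbed graphic matroid \(M\) is \((2^{p+1}+4p,\,8)\)-dense and \((6p,\,4p+4)\)-dense. Its contraction minors of rank \(\rho\) have at most \(2^p\bigl(1+2(\rho+2p)^2\bigr)\) parallel classes.
\end{lemma}

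\begin{proof}
Let \(N=M/Y\) have rank \(\rho\). Since loops are discarded, we may take \(Y=\cl(Y)\). Put \(W:=w(E\setminus Y)\) and \(H:=G/Y\), and let \(\gamma:=\operatorname{rank}(A(H))\). Adding \(P\) changes the rank of any set of columns by at most \(p\), so \(|\gamma-\rho|\le2p\).

Set aside one vertex in each component of \(H\), leaving \(\gamma\) vertices. Let \(j\in\{p,2^p\}\) and suppose \(\rho\ge2j+4p\), so that \(\gamma-j\ge\rho/2\). Among the \(\gamma\) vertices, let \(J\) be the \(j+1\) of least weighted degree. Each has degree at most \(2W/(\gamma-j)\le4W/\rho\). A vertex of \(H\) is a set of vertices of \(G\), and we label it by the sum of their rows in \(P\). If the labels of a nonempty \(X\subseteq J\) sum to zero, then the corresponding rows of \(A(G)+P\) sum to the incidence vector of the cut \(\delta_H(X)\). This cut avoids \(Y\), and it is nonempty because \(X\) contains no whole component. Its complement therefore does not span \(M\), and the cut contains a cocircuit of \(N\). Thus \(\lambda(N)\le4|X|\,W/\rho\). The labels lie in a binary space of dimension at most \(p\). For \(j=2^p\), two labels coincide and we can take \(|X|=2\). For \(j=p\), the labels are dependent and we can take \(|X|\le p+1\).

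At most \(2\gamma\) vertices of \(H\) meet a nonloop edge, so \(A(H)\) has at most \(1+2\gamma^2\) distinct columns. If two edges have the same column in \(A(H)\), their columns in \(A(G)\) differ by a sum of columns of \(A(G)\) indexed by \(Y\). Their columns in \(A(G)+P\) then differ, modulo the columns of that matrix indexed by \(Y\), by a vector in the column space of \(P\). So each distinct column of \(A(H)\) accounts for at most \(2^p\) parallel classes of \(N\).
\end{proof}

\begin{corollary}[{\cite[Theorem 9]{CXZ}}]
Given \(G\), \(P\), and the weights, a rank-\(p\) perturbed graphic matroid can be solved deterministically in \(2^{O(p^2)}\,n^{O(1)}\) time.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with \((r_0,c)=(2^{p+1}+4p,\,8)\). It asks for the solution of \(n^{O(1)}\) contraction minors of rank \(O(2^p)\). By Lemma~\ref{lem:pgm}, each is \((6p,4p+4)\)-dense and has \(2^{O(p)}\) parallel classes. Merge each class into one element of the same total weight. This preserves the ranks and weights of all closed sets, hence also density and the cocircuits. Theorem~\ref{thm:free} solves the merged matroid in \((2^{O(p)})^{O(p)}=2^{O(p^2)}\) time.
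\end{proof}

\end{document}
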